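\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{announce}[1]{\renewcommand{\repname}{#1}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
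\newcommand{\WA}{\mathrm{WA}}
\newcommand{\HD}{\dim_H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\codiam}{codiam}

\begin{document}
\title[Jarn\'ik's theorem in Banach spaces]{Jarn\'ik's theorem for strongly discrete lattices in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jarn\'ik--Besicovitch type theorem of Fishman, Simmons, and Urba\'nski for infinite-dimensional Banach spaces leaves open the case of strongly discrete lattices. We settle this case. We compute the Hausdorff dimension of the set of $\psi$-well approximable points for every $\psi\to0$. We also give a series which decides whether its Hausdorff $f$-measure is zero or infinite, whenever $\psi$ is monotonic or $f$ is bounded below by a power. If neither is assumed, we show that no series test exists in general.
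\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $X$ be a real Banach space and let $\Lambda\leq X$ be a \emph{lattice}, that is, a discrete subgroup with dense linear span. The points of $\Q\Lambda$ are called \emph{rational}. The \emph{height} $H(r)$ of a rational point $r$ is the least $q\in\N$ with $qr\in\Lambda$. Given $\psi:\N\to(0,+\infty)$, the set of \emph{$\psi$-well approximable} points is
\[
\WA_\psi=\Big\{x\in X:\inf_{r\in\Q\Lambda}\frac{\|x-r\|}{\psi(H(r))}=0\Big\}.
\]
The lattice is \emph{strongly discrete} if each ball contains only finitely many of its points.
\end{definition}

These notions are taken from Fishman, Simmons, and Urba\'nski \cite{FSU}. A typical strongly discrete lattice is
\begin{equation}\label{diagonal}
\Lambda=\bigoplus_{n\geq1}\Z\lambda_ne_n\leq c_0(\N),\qquad 0<\lambda_1<\lambda_2<\cdots\to+\infty.
\end{equation}

The theory developed in \cite{FSU} answers the basic metric questions for lattices in Banach spaces with one exception, recorded at the end of \cite[\S2.2]{FSU}: the size of $\WA_\psi$ when $\Lambda$ is strongly discrete. Our first aim is to remove this exception, for Hausdorff dimension and for all Hausdorff measures. Our second aim is to show that the hypotheses which remain are needed.

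{\bf Convention 1.} Results announced in the introduction carry the number under which they are later proven.

{\bf Convention 2.} Balls are closed and have positive radius. A \emph{dimension function} is a nondecreasing $f:(0,+\infty)\to(0,+\infty)$ with $f(t)\to0=:f(0)$ as $t\to0$. No continuity or doubling is assumed. The Hausdorff $f$-measure $\HH^f$ is defined using diameters. A set is \emph{$f$-large} if its intersection with every nonempty open set has non-$\sigma$-finite (in particular, infinite) $\HH^f$-measure.

{\bf Convention 3.} Outside \S\ref{subsectionearlier}, $X$ is infinite-dimensional, $\Lambda$ is strongly discrete, and $\psi\to0$. Changing finitely many values of $\psi$ does not change $\WA_\psi$, so we also assume $\psi\leq1/2$.

\subsection{Earlier work}\label{subsectionearlier}
The model for our results is the following zero-infinity law.

\begin{theorem}[Jarn\'ik 1931 \cite{Jarnik}]
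Let $X=\R^d$ and $\Lambda=\Z^d$, let $\psi$ be nonincreasing, and let $0<s<d$. Then $\HH^s(\WA_\psi)$ is zero or infinite according as $\sum_qq^d\psi(q)^s$ converges or diverges.
\end{theorem}

In infinite dimensions, the best result known to us is this one.

\begin{theorem}[Fishman, Simmons, and Urba\'nski 2014 {\cite[\S1.4]{FSU}}]\label{theoremFSU}
Let $\Lambda$ be a lattice in an infinite-dimensional Banach space.
\begin{itemize}
\item[(i)] If $\psi(q)=q^{-s}$ with $s\geq0$, then $\HD(\WA_\psi)=+\infty$.
\item[(ii)] If $\Lambda$ is not strongly discrete, then $\HH^f(\WA_\psi)=+\infty$ for all nonincreasing $\psi\to0$ and all dimension functions $f$.
\end{itemize}
\end{theorem}

The mass transference principle of Beresnevich and Velani \cite{BV} and the principle of Hussain and Simmons \cite{HS} require a doubling ambient space, so they do not apply to $X$. Eriksson-Bique \cite{EB} removes that requirement, but keeps it for the dimension functions. A different model of rational approximation, in totally bounded metric spaces, is studied in \cite{FKR}.

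\subsection{Main theorems}

\begin{notation}
For $R>0$, let $N(R)$ be the cardinality of $\Lambda\cap B(0,R)$, let $V(R)$ be its linear span, and let $D(R)=\dim V(R)$. Note that $D(R)\to+\infty$. Let $\eps_\Lambda$ be the least norm of a nonzero element of $\Lambda$.
\end{notation}

\subsubsection{Dimension functions of finite order}
We say that $f$ has \emph{finite order} if there is $s>0$ such that $f(t)\geq t^s$ for all small $t$. Every doubling dimension function has finite order. For such $f$ the relevant series is
\begin{equation}\label{seriesA}
\sum_{q=1}^\infty N(\eps q)\,f(\eps\psi(q)),
\end{equation}
and $\psi$ need not be monotonic.

\begin{announce}{Theorem \ref{theoremA}}
Let $f$ have finite order. If \eqref{seriesA} converges for some $\eps\in(0,1]$, then $\HH^f(\WA_\psi)=0$. Otherwise $\WA_\psi$ is $f$-large.
\end{announce}

\begin{announce}{Corollary \ref{corollarydimension}}
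For every $\psi\to0$,
\[
\HD(\WA_\psi)=\lim_{\eps\to0}\;\limsup_{q\to\infty}\frac{\log N(\eps q)}{-\log\psi(q)}.
\]
\end{announce}

For instance, if $\lambda_n=2^n$ in \eqref{diagonal} and $\psi(q)=q^{-\tau\log q}$, the dimension is $1/(2\tau\log2)$. For any strongly discrete lattice, $\psi(q)=N(q)^{-q}$ gives dimension zero. So the conclusion of Theorem \ref{theoremFSU}(ii) characterizes the lattices which are not strongly discrete.

\subsubsection{Arbitrary dimension functions}
Sets of infinite dimension, such as those in Theorem \ref{theoremFSU}(i), can only be told apart by dimension functions of infinite order. For these, \eqref{seriesA} may give the wrong answer. Writing $[t]_+=\max(t,0)$, we replace it by
\begin{equation}\label{seriesB}
\sum_{q=1}^\infty\Phi_\eps(q),\qquad
\Phi_\eps(q)=\inf_{\eps\psi(q)\leq\rho\leq\eps/2}\;\frac{N(\eps q)}{(1+\rho q)N(\rho q)}\Big[f(\rho)-(\rho/\eps)^{D(\eps q)}\Big]_+ .
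\end{equation}
The following is our main result.

\begin{announce}{Theorem \ref{theoremB}}
Let $\psi$ be nonincreasing and let $f$ be any dimension function. If \eqref{seriesB} converges for some $\eps\in(0,1]$, then $\HH^f(\WA_\psi)=0$. Otherwise $\WA_\psi$ is $f$-large.
\end{announce}

Together with Theorem \ref{theoremFSU}(ii), this determines $\HH^f(\WA_\psi)$ for every lattice in every infinite-dimensional Banach space, every nonincreasing $\psi\to0$, and every $f$.

\begin{remark}
The formula for $\Phi_\eps$ can be read as follows. We may cover at any scale $\rho$ above the scale of approximation. One set of diameter $\rho$ then serves about $N(\rho q)$ numerators and $1+\rho q$ denominators. If $f(\rho)\leq(\rho/\eps)^{D(\eps q)}$, then it is cheap to cover a whole ball of $V(\eps q)$, and $q$ need not be counted at all. The content of the theorem is that no other saving is possible.
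\end{remark}

\subsubsection{Sharpness}
Finite order is exactly the condition under which \eqref{seriesA} is the right series for all lattices.

\begin{announce}{Proposition \ref{propositionorder}}
If $f$ does not have finite order, then there are a lattice \eqref{diagonal} and a nonincreasing $\psi\to0$ such that \eqref{seriesA} diverges for all $\eps>0$, but $\HH^f(\WA_\psi)=0$.
\end{announce}

One might hope for a single series which handles all $\psi$ and all $f$. Define a \emph{series test} for $(\Lambda,f)$ to be a sequence of functions $T_k:\N\times(0,1/2]\to[0,+\infty)$ such that for every $\psi\to0$,
\[
\HH^f(\WA_\psi)=0\quad\Longleftrightarrow\quad\sum_qT_k(q,\psi(q))<+\infty\text{ for some }k.
\]
When $f$ has finite order, Theorem \ref{theoremA} with $\eps=1/k$ is such a test.

\begin{announce}{Proposition \ref{propositionnotest}}
There are a lattice \eqref{diagonal} and a dimension function for which no series test exists.
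\end{announce}

\section{Counting and covering}

\subsection{Lattice points in balls}
For a subgroup $L\leq\Lambda$, define $N_L$ and $D_L$ in the same way as $N$ and $D$. The first lemma uses counting by residue classes, a device going back to Minkowski.

\begin{lemma}\label{lemmacount}
Let $L\leq\Lambda$ and $0<r\leq R$.
\begin{itemize}
\item[(i)] A ball of radius $R$ contains at most $N_L(2R)$ points of any coset of $L$.
\item[(ii)] $N_L(3R)\geq(D_L(R)+1)N_L(R)$.
\item[(iii)] $N_L(2^kr)/N_L(r)\leq N_L(6^kR)/N_L(R)$ for all $k\in\N$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), subtract one of the points from the others.

For (ii), let $d=D_L(R)$. The set $S=L\cap B(0,R)$ generates a group $G\cong\Z^d$. Its image in $G/2G$ spans and contains $0$, so there are $a_0,\ldots,a_d\in S$ which are distinct modulo $2G$. The sets $\{a_i+2u:u\in S\}$ are disjoint subsets of $L\cap B(0,3R)$.

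For (iii), let $\nu$ be the number of cosets of $4L$ in $L$ which meet $B(0,2R)$. Each has at most $N_L(r)$ points in $B(0,2r)$ and at least $N_L(R)$ points in $B(0,6R)$. Hence $N_L(2r)/N_L(r)\leq\nu\leq N_L(6R)/N_L(R)$. Apply this to $(2^ir,6^iR)$ for $0\leq i<k$ and multiply.
\end{proof}

Given $k$, choose $R_k$ with $D(R_k)\geq3^k$. Iterating (ii) gives
\begin{equation}\label{growth}
N(r)\leq(3r/R)^kN(R)\qquad(R_k\leq r\leq R).
\end{equation}
In particular $N$ grows faster than any power.

For a lattice $L$ in a finite-dimensional normed space $U$, let $\codiam(L)=\max_{x\in U}\dist(x,L)$.

\begin{lemma}\label{lemmafinite}
Let $L$ be a lattice in an $n$-dimensional normed space $U$, where $n\geq1$, and let $r,R>0$.
\begin{itemize}
\item[(i)] Any subset $S$ of a ball of radius $R$ in $U$ is covered by at most $(1+2R/r)^n$ balls of radius $r$ centered in $S$.
\item[(ii)] If $r\geq R$ or $r\geq2\codiam(L)$, then $N_L(r)\leq(3r/R)^nN_L(R)$.
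\item[(iii)] There is a nonzero $\ell\in U^*$ with $\ell(L)\subset\Z$ and $\|\ell\|\codiam(L)\leq n^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is the usual volume bound for a maximal $r$-separated set, and it implies (ii) when $r\geq R$. Normalize volume so that the unit ball has volume $1$, and let $\Delta$ be the covolume of $L$. There is a fundamental domain inside $B(0,\codiam(L))$, so $(t/2)^n\leq\Delta N_L(t)\leq(3t/2)^n$ for $t\geq2\codiam(L)$. This gives the rest of (ii).

For Euclidean norms, (iii) holds with $n/2$ in place of $n^2$ by Banaszczyk's transference theorem \cite{Banaszczyk}. By John's theorem \cite{John}, every norm on $U$ is within a factor $\sqrt n$ of a Euclidean norm.
\end{proof}

\subsection{Null sets and large sets}
The set $\Q\Lambda$ is countable, hence $\HH^f$-null. If $x\in\WA_\psi\setminus\Q\Lambda$ and $\|x-r_n\|/\psi(H(r_n))\to0$, then $H(r_n)\to+\infty$, because each $\Lambda/q$ is closed. In the convergence cases we combine this with the Hausdorff--Cantelli lemma: if $\sum_if(\diam A_i)<+\infty$, then $\HH^f(\limsup_i A_i)=0$.

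For the divergence cases we develop the nested ball argument used in \cite[\S3]{FSU} to prove Theorem \ref{theoremFSU}(ii).

\begin{definition}
A countable family of balls $B(x_i,\rho_i)$ is \emph{summable} if $\sum_if(\rho_i)<+\infty$. The ball $B(x_i,\rho_i)$ \emph{$\eta$-blocks} a rational point $r$ if
\[
\rho_i\geq\eta\psi(H(r))\quad\text{and}\quad\|r-x_i\|\leq10\rho_i.
\]
The family $\eta$-blocks a set if each rational point of the set is $\eta$-blocked by one of its members.
\end{definition}

In a summable family, only finitely many radii exceed a given positive number.

\begin{lemma}\label{lemmablock}
Suppose that for each $\eta\in(0,1]$ there is $\theta(\eta)>0$ such that no summable family with radii at most $\theta(\eta)$ can $\eta$-block a ball $B(z,\eta)$ with $z\in\Q\Lambda$. Then $\WA_\psi$ is $f$-large.
\end{lemma}
\begin{proof}
We may assume $\theta(\eta)\leq\eta$. Suppose that $U\neq\emptyset$ is open and $\WA_\psi\cap U=\bigcup_nS_n$ with $\HH^f(S_n)<+\infty$. Each $S_n$ is covered by summable families with arbitrarily small radii. We construct nested balls $B_n=B(z_n,10\eta_n)\subset U$, with $z_n$ rational and $\eta_n\leq1$, and summable families $\cC_1\subset\cC_2\subset\cdots$. They will be such that $\cC_n$ covers $S_n$, and every member of $\cC_n$ meeting $B_n$ has radius at most $\theta(\eta_n)$. This is clearly possible for $n=1$.

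Given $B_n$ and $\cC_n$, the hypothesis provides a rational $r_n\in B(z_n,\eta_n)$ which is not $\eta_n$-blocked by any member of $\cC_n$ meeting $B_n$. Let $t=\eta_n\psi(H(r_n))\leq\eta_n$ and $\eta_{n+1}=t/10$. Then $B(r_n,9t)\subset B_n$, and every member of $\cC_n$ meeting $B(r_n,9t)$ has radius less than $t$.

By Riesz's lemma and the density of $\Q\Lambda$, the ball $B(r_n,8t)$ contains rational points $y_1,y_2,\ldots$ at mutual distances greater than $4t$. Each member of $\cC_n$ meets at most one of the balls $B(y_k,t)$. So one of these balls misses the finitely many members of radius greater than $\theta(\eta_{n+1})$. Call it $B_{n+1}$. To obtain $\cC_{n+1}$, add to $\cC_n$ a summable cover of $S_{n+1}$ with radii at most $\theta(\eta_{n+1})$.

We have $\eta_n\to0$, and the common point $x$ of the $B_n$ satisfies $\|x-r_n\|\leq9\eta_n\psi(H(r_n))$. Thus $x\in\WA_\psi\cap U$, so $x$ lies in a member of some $\cC_m$. This member has radius at most $\eta_n$ for all $n\geq m$, which is absurd.
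\end{proof}

\section{Dimension functions of finite order}

\begin{theorem}[Jarn\'ik type theorem, finite order]\label{theoremA}
Let $f$ have finite order. If \eqref{seriesA} converges for some $\eps\in(0,1]$, then $\HH^f(\WA_\psi)=0$. Otherwise $\WA_\psi$ is $f$-large.
\end{theorem}
\begin{proof}
Suppose that \eqref{seriesA} converges, and fix $z\in\Q\Lambda$. For infinitely many $q$, a given irrational point of $\WA_\psi\cap B(z,\eps/4)$ lies in a ball $B(p/q,\eps\psi(q)/2)$ with $p\in\Lambda$ and $p/q\in B(z,\eps/2)$. For each $q$ there are at most $N(\eps q)$ such balls. So $\WA_\psi\cap B(z,\eps/4)$ is null, and hence so is $\WA_\psi$. This half of the proof works for every $f$.

Now suppose that \eqref{seriesA} diverges for all $\eps\in(0,1]$. We verify the hypothesis of Lemma \ref{lemmablock}. Given $\eta$, choose $s>0$ and $\theta\leq(\eta/12)^8$ so that $f(t)\geq t^s$ for $t\leq\theta$. Fix $z\in\Q\Lambda$.

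\begin{claim}
For large $q$, the ball $B(z,\eta)$ contains at least $\frac12N(\eta q/2)$ rational points of height exactly $q$.
\end{claim}
\begin{proof}
Let $v_1,v_2$ be a basis of the intersection of $\Lambda$ with a plane spanned by lattice vectors. Since $z$ is rational, there are $p_q\in\Lambda$ with $\|p_q-qz\|$ bounded. Let $m=\lceil\sqrt q\rceil$ and consider
\[
p=p_q+u+k_1v_1+k_2v_2,\qquad u\in\Lambda\cap B(0,\eta q/2),\quad1\leq k_1,k_2\leq m.
\]
For large $q$, all the points $p/q$ lie in $B(z,\eta)$. We have $H(p/q)=q$ unless $p\in\pi\Lambda$ for a prime $\pi\mid q$. For fixed $u$ and $\pi$, this happens for at most one class of $(k_1,k_2)$ modulo $\pi$. So for each $u$, the proportion of pairs $(k_1,k_2)$ with $H(p/q)<q$ is at most
\[
\sum_{\pi\mid q}\Big(\frac1\pi+\frac1m\Big)^2\leq0.46+\frac{2\log_2q}{m}\leq\frac12.
\]
By averaging, some pair $(k_1,k_2)$ gives height $q$ for at least half of the $u$.
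\end{proof}

Suppose that balls $B(x_i,\rho_i)$ with $\rho_i\leq\theta$ and $S=\sum_if(\rho_i)<+\infty$ $\eta$-block $B(z,\eta)$. Fix $k\geq8s$ with $2^k\geq4S$, and let $c=\eps_\Lambda/20$. If $q$ is large and $\rho_i\geq c/q^2$, then $\rho_i^{1/4}q\geq R_k$. By \eqref{growth}, the number of points of $\Lambda/q$ blocked by the $i$th ball is then at most
\[
N(20\rho_iq)\leq N(\rho_i^{1/4}q)\leq(6\rho_i^{1/4}/\eta)^kN(\eta q/2)\leq2^{-k}f(\rho_i)N(\eta q/2).
\]
Together these balls block at most $\frac14N(\eta q/2)$ points of height $q$. So at least $\frac14N(\eta q/2)$ points of height $q$ are blocked by balls with $\eta\psi(q)\leq\rho_i<c/q^2$.

No ball is used in this way for two different points. Indeed, distinct rational points of heights $q\leq q'$ are at distance at least $\eps_\Lambda/(qq')\geq20c/q'^2$. Therefore
\[
\sum_{q\text{ large}}\tfrac14N(\eta q/2)f(\eta\psi(q))\leq S,
\]
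which contradicts the divergence of \eqref{seriesA} for $\eps=\eta/2$.
\end{proof}

\begin{corollary}[Jarn\'ik--Besicovitch type theorem]\label{corollarydimension}
For every $\psi\to0$,
\[
\HD(\WA_\psi)=\lim_{\eps\to0}\;\limsup_{q\to\infty}\frac{\log N(\eps q)}{-\log\psi(q)}.
\]
\end{corollary}
\begin{proof}
The limit $\delta\in[0,+\infty]$ exists by monotonicity. Take $f(t)=t^s$. If $0<s<\delta$, then for each $\eps$ we have $N(\eps q)\psi(q)^s\geq1$ infinitely often, so \eqref{seriesA} diverges. If $s>s'>\delta$, then for some $\eps$ and all large $q$ we have $N(\eps q)\leq\psi(q)^{-s'}$. Hence $N(\eps q)\psi(q)^s\leq N(\eps q)^{1-s/s'}$, which is summable by \eqref{growth}.
\end{proof}

\section{Arbitrary dimension functions}

In this section $Q$, with or without decorations, denotes a power of $2$.

\begin{theorem}[Jarn\'ik type theorem, general case]\label{theoremB}
Let $\psi$ be nonincreasing and let $f$ be any dimension function. If \eqref{seriesB} converges for some $\eps\in(0,1]$, then $\HH^f(\WA_\psi)=0$. Otherwise $\WA_\psi$ is $f$-large.
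\end{theorem}

\subsection{The convergence case}
Suppose that $\sum_q\Phi_\eps(q)<+\infty$. Let $q_Q$ minimize $\Phi_\eps$ on $(Q/2,Q]$, so that $\sum_QQ\Phi_\eps(q_Q)<+\infty$. Choose $\rho_Q\in[\eps\psi(q_Q),\eps/2]$ which realizes the infimum defining $\Phi_\eps(q_Q)$ to within $Q^{-2}$. Let $d_Q=D(\eps q_Q)$. Call $Q$ \emph{flat} if $f(\rho_Q)\leq2(\rho_Q/\eps)^{d_Q}$. Then
\begin{equation}\label{notflat}
\sum_{Q\text{ not flat}}M_Qf(\rho_Q)<+\infty,\qquad\text{where }M_Q=\frac{QN(\eps q_Q)}{(1+\rho_Qq_Q)N(\rho_Qq_Q)}\geq\frac12.
\end{equation}
For flat $Q$ we have $f(\rho_Q)\leq2^{1-d_Q}$. Hence $\rho_Q\to0$ along all $Q$.

Let $\eta=6^{-6}\eps$, fix $z\in\Q\Lambda$, and let
\[
E_Q=B(z,\eta)\cap\bigcup_{Q<q\leq2Q}\Lambda/q.
\]
Since $\psi$ is nonincreasing, each irrational point of $\WA_\psi\cap B(z,\eta/2)$ is within $\rho_Q/4$ of $E_Q$ for infinitely many $Q$. In the next two claims $Q$ is large, and constants may depend on $z$.

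\begin{claim}\label{claimcover}
$E_Q$ is covered by $O(M_Q)$ balls of radius $\rho_Q/4$.
\end{claim}
\begin{proof}
Let $\sigma=\rho_QQ/16\leq\eta Q$, and define two subsets of $\Lambda\times\Z$:
\begin{align*}
\cE&=\{(p,q):Q<q\leq2Q,\ \|p-qz\|\leq2\eta Q\},\\
\cD&=\{(u+mz,m):u\in\Lambda\cap B(0,\sigma),\ m\in H(z)\Z,\ |m|\leq\sigma\}.
\end{align*}
Then $(1+\sigma)N(\sigma)=O(\#\cD)$ and $\#(\cE+\cD)\leq3QN(6\eta Q)$. By Lemma \ref{lemmacount}(iii),
\[
\frac{N(6\eta Q)}{N(\sigma)}\leq\frac{N(6^5\eta Q)}{N(\rho_QQ)}\leq\frac{N(\eps q_Q)}{N(\rho_Qq_Q)}.
\]
So a maximal disjoint family of translates $(p,q)+\cD$ with $(p,q)\in\cE$ has $O(M_Q)$ members. By maximality, for every $(p',q')\in\cE$ some member satisfies $|q-q'|\leq2\sigma$ and $\|(p-qz)-(p'-q'z)\|\leq2\sigma$. Then
\[
\Big\|\frac pq-\frac{p'}{q'}\Big\|\leq\frac{2\sigma}Q+2\eta Q\,\frac{2\sigma}{Q^2}\leq\frac{\rho_Q}4.\qedhere
\]
\end{proof}

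\begin{claim}
$V(\eps q_Q)$ contains $z$ and $E_Q$.
\end{claim}
\begin{proof}
Let $p/q\in E_Q$ with $Q<q\leq 2Q$, and choose $m\in H(z)\Z$ with $|m-q|\leq H(z)$. The lattice vectors $H(z)z$ and $p-mz$ have norm at most $2\eta Q+O(1)\leq\eps q_Q$.
\end{proof}

For a given $d$ there are finitely many flat $Q$ with $d_Q=d$, and they share one space $V=V(\eps q_Q)$. If there are any, let $\tau_d$ be the largest of their radii $\rho_Q$. By Lemma \ref{lemmafinite}(i), the set $V\cap B(z,\eta)$ is covered by at most $(1+8\eta/\tau_d)^d$ balls of radius $\tau_d/4$, and
\begin{equation}\label{flat}
(1+8\eta/\tau_d)^df(\tau_d)\leq2\Big(\frac{\tau_d+8\eta}\eps\Big)^d\leq2\,(3/4)^d.
\end{equation}
Take these balls for all large $d$, together with the balls of Claim \ref{claimcover} for all large $Q$ which are not flat, and double their radii. The resulting balls have diameters $\tau_d$ and $\rho_Q$. They cover each irrational point of $\WA_\psi\cap B(z,\eta/2)$ infinitely often. By \eqref{notflat} and \eqref{flat}, this set is $\HH^f$-null. As $\eta$ does not depend on $z$, we conclude that $\HH^f(\WA_\psi)=0$.

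\subsection{Well distributed rational points}
For the divergence case we need measures showing that the two covers above are the best possible. The difficulty is that the rational points of height about $Q$ near the origin span a space of unbounded dimension, about whose norm we know nothing.

\begin{proposition}\label{propositionmeasure}
There is an absolute constant $A\geq1$ with the following property. Let $0<\alpha\leq1$ and $\kappa=\alpha/A$, and write
\[
\cQ_d=\{Q:D(\kappa Q)=d\},\qquad W(Q,\rho)=\frac{QN(\kappa Q)}{(1+\rho Q)N(\rho Q)}.
\]
For all large $d$, the finite set $\cQ_d$ can be partitioned into at most $d$ classes, called \emph{runs}, so that the following holds. For each $Q\in\cQ_d$ there is a probability measure $\mu_Q$ on the rational points of height at most $2Q$ in $B(0,9\alpha)$ such that
\begin{equation}\label{frostman}
\mu_Q(B(x,10\rho))\leq\frac{(Q_1/Q)^2}{d^3\,W(Q_1,\rho)}+\Big(\frac\rho{2\kappa}\Big)^d
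\end{equation}
for all $x\in X$, all $0<\rho\leq\kappa$, and all $Q_1\leq Q$ in the run of $Q$.
\end{proposition}
\begin{proof}
Assume $\cQ_d\neq\emptyset$. The rank $d$ group $L_0=\Lambda\cap V(\kappa Q)$ is the same for all $Q\in\cQ_d$, and $N_{L_0}(\kappa Q)=N(\kappa Q)$.

\medskip\noindent\emph{Step 1: The runs.}
We perform three steps of Korkine--Zolotarev reduction on the dual lattice (cf.\ \cite{LLS}). For $k=0,1,2$, let $\ell_k$ be a nonzero functional on $\R L_k$ of least norm subject to $\ell_k(L_k)\subset\Z$. Put $g_k=1/\|\ell_k\|$ and $L_{k+1}=L_k\cap\ker\ell_k$. Then $\ell_k(L_k)=\Z$, and
\begin{equation}\label{flag}
\codiam(L_k)\leq d^2g_k,\qquad g_1\leq2g_0,\qquad g_2\leq2g_1.
\end{equation}
The first inequality is Lemma \ref{lemmafinite}(iii). For the others, extend $\ell_{k+1}$ to $\R L_k$ without increasing its norm. Adding $t\ell_k$ for a suitable $|t|\leq1/2$ makes it integral on $L_k$, so $\|\ell_k\|\leq\|\ell_{k+1}\|+\|\ell_k\|/2$.

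Let $h=4d^2g_0$. Call $Q\in\cQ_d$ \emph{low} if $\kappa Q<h$, and \emph{high} otherwise. Each low $Q$ is a run by itself, and the high $Q$ together form one run. For each $Q\in\cQ_d$ there is $v_0\in L_0\cap B(0,\kappa Q)$ with $\ell_0(v_0)\neq0$, so $\kappa Q\geq g_0$. Hence there are at most $2+\log_2(4d^2)\leq d$ runs.

Fix $Q\in\cQ_d$ and let $R=\alpha Q=A\kappa Q$.

\medskip\noindent\emph{Step 2: Low $Q$.}
Let $\mu_Q$ be the distribution of $(v_0+u)/q$, where $u\in L_1\cap B(0,2R)$ and the integer $q\in(Q,2Q]$ are uniform and independent. These points lie in $B(0,3\alpha)$. Since $\|\ell_0\|\leq4d^2/(\kappa Q)$, the functional $\ell_0$ takes at most $9Ad^2$ values on $L_0\cap B(0,R)$. So $N_{L_0}(R)\leq9Ad^2N_{L_1}(2R)$.

If two of our points lie in $B(x,10\rho)$, applying $\ell_0$ gives $|1/q-1/q'|\leq20\rho\|\ell_0\|$, whence $|q-q'|\leq320d^2\rho Q/\kappa$. For each $q$, at most $N_{L_0}(40\rho Q)$ of the points lie in this ball. Thus
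\[
\mu_Q(B(x,10\rho))\leq9Ad^2\cdot\frac{320d^2}\kappa\cdot\frac{(1+\rho Q)N_{L_0}(2^6\rho Q)}{QN_{L_0}(R)}.
\]
If $A\geq6^63^8$, then parts (iii) and (ii) of Lemma \ref{lemmacount} give
\[
\frac{N_{L_0}(2^6\rho Q)}{N_{L_0}(R)}\leq\frac{N_{L_0}(\rho Q)}{N_{L_0}(3^8\kappa Q)}\leq\frac{N(\rho Q)}{d^8N(\kappa Q)}.
\]
This proves \eqref{frostman} for large $d$, since here $Q_1=Q$.

\medskip\noindent\emph{Step 3: High $Q$, choice of points.}
From now on $Y\lesssim Z$ means that $Y\leq C^dZ$ once $d$ is large in terms of $\alpha$ and $\eps_\Lambda$. Here $C$ is absolute, and in particular independent of $A$. Thus fixed powers of $d$, $1/\alpha$, and $1/\eps_\Lambda$ are $\lesssim1$. By Lemma \ref{lemmafinite}(ii), we also have $N_L(ct)\lesssim N_L(t)$ for all $L\leq L_0$ and each absolute constant $c$.

We thin out $L_0$ in two directions. Let $h'=2d^2g_1$. By \eqref{flag}, we have $\codiam(L_2)\leq h'\leq h$ and $\codiam(L_1)\leq h$. Choose $v\in L_0$ and $w\in L_1$ with $\ell_0(v)=4d^2$ and $\ell_1(w)=2d^2$. Then $\dist(v,\R L_1)=h$ and $\dist(w,\R L_2)=h'$. After subtracting elements of $L_1$ and $L_2$ respectively, we may assume $\|v\|\leq2h$ and $\|w\|\leq2h'$. In particular $h'\geq\eps_\Lambda/2$. The group $\Gamma=\Z w\oplus L_2$ has rank $d-1$ and codiameter at most $2h'$. So Lemma \ref{lemmafinite}(ii) gives
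\begin{equation}\label{Gammacount}
N_\Gamma(s)\leq N_\Gamma(4s)\lesssim(s/R)^{d-1}N_\Gamma(R)\qquad(s\geq h').
\end{equation}

Let $T=\lfloor R/h\rfloor\geq1$, so that $T\leq R/h\leq2T$. Define
\[
P=\{jv+kw+u:\ T<j\leq2T,\ 1\leq k\leq2R/h',\ \gcd(j,k)=1,\ u\in L_2\cap B(0,R)\}
\]
and $\cE=P\times\{Q+1,\ldots,2Q\}$. Then $P\subset B(0,9R)$. For each $j$ there are at least $(\varphi(j)/j)R/h'$ values of $k$, where $\varphi$ is Euler's function. Since $\varphi(j)/j$ has a positive mean value, $\#P\gtrsim T(R/h')N_{L_2}(R)$. On the other hand, splitting into cosets gives
\begin{align*}
N_\Gamma(R)&\leq(1+2R/h')N_{L_2}(2R),\\
N_{L_0}(R)&\leq(1+2R/g_0)(1+4R/g_1)N_{L_2}(4R).
\end{align*}
Therefore
\begin{equation}\label{sizeE}
\#\cE\gtrsim QTN_\Gamma(R)\qquad\text{and}\qquad\#\cE\gtrsim QN_{L_0}(R).
\end{equation}

\medskip\noindent\emph{Step 4: High $Q$, close pairs.}
Call $(p,q),(p',q')\in\cE$ \emph{$\rho$-close} if $\|p/q-p'/q'\|\leq\rho$. Call them \emph{parallel} if $p$ and $p'$ have the same coordinates $(j,k)$. Let
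\[
F(\rho)=\frac{(1+\rho Q)N_{L_2}(\rho Q)}{\#\cE},\qquad G(\rho)=(\rho/\alpha)^d.
\]
The next claim is modeled on the overlap estimates for reduced fractions in \cite{DS,Gallagher}, but the role of the denominator is played by $j$ rather than by $q$.

\begin{claim}\label{claimpairs}
Let $\rho>0$. Each element of $\cE$ is $\rho$-close to $\lesssim F(\rho)\#\cE$ elements parallel to it. The number of $\rho$-close pairs which are not parallel is $\lesssim G(\rho)(\#\cE)^2$.
\end{claim}
\begin{proof}
Let $\sigma=\rho Q$ and consider a $\rho$-close pair. Applying $\ell_0$ gives $|j/q-j'/q'|\leq\rho/h$. We also have the identity
\[
j'p-jp'=j'q\Big(\frac pq-\frac{p'}{q'}\Big)+(j'q-jq')\frac{p'}{q'}.
\]
Using $Q/h\leq2T/\alpha$ and $\|p'/q'\|\leq9\alpha$, we get
\begin{equation}\label{close}
|j'q-jq'|\leq8\sigma T/\alpha,\qquad\|j'p-jp'\|\leq76\sigma T.
\end{equation}
For a parallel pair this gives $|q-q'|\leq8\sigma/\alpha$ and $p-p'\in L_2\cap B(0,76\sigma)$. The first assertion follows.

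For the second, fix $j,j'$ and write $j=mb$, $j'=ma$ with $\gcd(a,b)=1$. To a $\rho$-close, non-parallel pair with these $j,j'$, associate
\[
y=ap-bp'\in\Gamma,\qquad n=aq-bq'\in\Z.
\]
By \eqref{close}, $\|y\|\leq s$ and $|n|\leq s/\alpha$, where $s=76\sigma b$. The coefficient $ak-bk'$ of $w$ in $y$ is nonzero, because $k/j$ and $k'/j'$ are distinct reduced fractions. So there are no such pairs unless $s\geq h'\geq\eps_\Lambda/2$. In that case, by \eqref{Gammacount}, the number of possible $(y,n)$ is
\[
\lesssim s\,(s/R)^{d-1}N_\Gamma(R).
\]

The value of $(y,n)$ determines $p$ modulo $b\Gamma$ and $q$ modulo $b$, and then $(p,q)$ determines $(p',q')$. Note that $Q/b\geq R/b\geq h/2\geq\eps_\Lambda/4$. So by \eqref{Gammacount}, the number of pairs with a given $(y,n)$ is at most
\[
(1+Q/b)N_\Gamma(18R/b)\lesssim Qb^{-d}N_\Gamma(R).
\]
The product of the two bounds is $\lesssim(\sigma/R)^dRQN_\Gamma(R)^2\leq G(\rho)Q^2N_\Gamma(R)^2$. Now sum over the $T^2$ choices of $(j,j')$ and use \eqref{sizeE}.
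\end{proof}

\noindent\emph{Step 5: High $Q$, the measure.}
Since $L_2$ has rank $d-2$, Lemma \ref{lemmafinite}(ii) gives
\begin{equation}\label{Fgrowth}
F(t\rho)\lesssim t^{d-1}F(\rho)\qquad(t\geq1).
\end{equation}
So $F<G$ for large $\rho$, while $F>G$ for small $\rho$. Choose $\rho_0$ with $F(\rho_0)\leq G(\rho_0)$ and $F(\rho_0/2)\geq G(\rho_0/2)$. Then $G(\rho_0)\leq2^dF(\rho_0)$. For $\rho_i=2^{-i}\rho_0$, $i\geq0$, it follows from \eqref{Fgrowth} that $G(\rho_i)\lesssim2^{-i}F(\rho_i)$.

For $e\in\cE$, let $m_i(e)$ be the proportion of elements of $\cE$ which are $\rho_i$-close to $e$ but not parallel to it. By Claim \ref{claimpairs}, the average over $e$ of $\sum_im_i(e)/F(\rho_i)$ is $\lesssim1$. This sum is at most twice its average on a set $\cE'$ containing at least half of $\cE$. Let $\mu_Q$ be the distribution of $p/q$ for uniform $(p,q)\in\cE'$.

Let $r$ be in the support of $\mu_Q$. The choice of $\cE'$ and the first part of Claim \ref{claimpairs} give $\mu_Q(B(r,\rho_i))\lesssim F(\rho_i)$ for all $i$. By \eqref{Fgrowth}, $\mu_Q(B(r,\rho))\lesssim F(\rho)$ for all $\rho\leq\rho_0$. For $\rho>\rho_0$, Lemma \ref{lemmafinite}(i) then gives
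\[
\mu_Q(B(r,\rho))\lesssim(\rho/\rho_0)^dF(\rho_0)\leq G(\rho).
\]
A ball $B(x,10\rho)$ containing $r$ lies inside $B(r,20\rho)$. Hence for all $x\in X$ and $\rho>0$,
\[
\mu_Q(B(x,10\rho))\lesssim F(\rho)+G(\rho).
\]

Finally, let $Q_1\leq Q$ be high. Then $\kappa Q_1\geq2\codiam(L_0)$, so \eqref{sizeE} and Lemma \ref{lemmafinite}(ii) yield
\begin{align*}
\#\cE&\gtrsim A^d(Q/Q_1)^{d+1}Q_1N(\kappa Q_1),\\
(1+\rho Q)N_{L_2}(\rho Q)&\lesssim(Q/Q_1)^{d-1}(1+\rho Q_1)N(\rho Q_1).
\end{align*}
So for an absolute constant $C$,
\[
\mu_Q(B(x,10\rho))\leq\Big(\frac CA\Big)^d\left(\frac{(Q_1/Q)^2}{W(Q_1,\rho)}+\Big(\frac\rho\kappa\Big)^d\right).
\]
With $A=\max(2C,6^63^8)$, this gives \eqref{frostman} for large $d$.
\end{proof}

\subsection{The divergence case}
Suppose that \eqref{seriesB} diverges for all $\eps\in(0,1]$. We verify the hypothesis of Lemma \ref{lemmablock}. Given $\eta$, apply Proposition \ref{propositionmeasure} with $\alpha=\eta/9$, and let $\theta(\eta)=\kappa$. Suppose that balls $B(x_i,\rho_i)$ with $\rho_i\leq\kappa$ and $S=\sum_if(\rho_i)<+\infty$ $\eta$-block $B(z,\eta)$, where $z\in\Q\Lambda$. Let $q_0=H(z)$ and $\eps=\kappa/(4q_0)$. We will show that $\sum_q\Phi_\eps(q)<+\infty$.

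Let $d$ be large and let $Q\in\cQ_d$. Put
\[
B_i=B(x_i-z,10\rho_i),\qquad I_Q=\{i:\eta\psi(2q_0Q)\leq\rho_i\leq\eps/2\}.
\]
If $r$ is in the support of $\mu_Q$, then $z+r\in B(z,\eta)$ has height at most $2q_0Q$. Since $\psi$ is nonincreasing, the support is covered by the $B_i$ with $\rho_i\geq\eta\psi(2q_0Q)$. We have $W(Q,\rho_i)\geq1/2$, so by \eqref{frostman} each of the finitely many $B_i$ with $\rho_i>\eps/2$ has measure at most $2d^{-3}+2^{-d}$. Thus for large $d$,
\begin{equation}\label{mass}
\sum_{i\in I_Q}\mu_Q(B_i)\geq\frac34.
\end{equation}

In particular the finite set $I_Q$ is nonempty. Define
\[
w(Q)=\min_{i\in I_Q}f(\rho_i)W(Q,\rho_i),\qquad\Sigma(Q)=\sum_{2q_0Q<q\leq4q_0Q}\Phi_\eps(q).
\]
For $q$ in this range we have $q\geq Q$ and $\eps q\leq\kappa Q$, and each $\rho_i$ with $i\in I_Q$ is admissible in the infimum defining $\Phi_\eps(q)$. Hence $\Sigma(Q)\leq2q_0w(Q)$. Moreover $(\rho_i/\kappa)^d\leq(\rho_i/\eps)^{D(\eps q)}$ for $i\in I_Q$. So $\Sigma(Q)=0$ unless
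\begin{equation}\label{active}
f(\rho_i)>(\rho_i/\kappa)^d\quad\text{for all }i\in I_Q.
\end{equation}

\begin{claim}
Let $J$ be the set of those $Q$ in a given run of $\cQ_d$ which satisfy \eqref{active}. If $d$ is large, then $\sum_{Q\in J}w(Q)\leq8S/d^3$.
\end{claim}
\begin{proof}
Let $J^*$ consist of the $Q\in J$ such that $w(Q')/Q'\leq w(Q)/Q$ for all $Q'\geq Q$ in $J$. Given $Q\in J$, let $Q^*$ maximize $w(Q')/Q'$ over $Q'\geq Q$ in $J$. Then $Q^*\in J^*$ and $w(Q)\leq(Q/Q^*)w(Q^*)$. Summing a geometric series gives $\sum_Jw\leq2\sum_{J^*}w$.

Let $Q\in J^*$. For $i\in I_Q$, let $Q(i)\leq Q$ be the least element of $J^*$ with $i\in I_{Q(i)}$. Then
\[
\frac1{W(Q(i),\rho_i)}\leq\frac{f(\rho_i)}{w(Q(i))}\leq\frac Q{Q(i)}\cdot\frac{f(\rho_i)}{w(Q)}.
\]
Apply \eqref{frostman} with $Q_1=Q(i)$ to each term of \eqref{mass}. By \eqref{active}, the terms $(\rho_i/2\kappa)^d$ contribute at most $2^{-d}S\leq1/4$ in total. Therefore
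\[
w(Q)\leq\frac2{d^3}\sum_{i\in I_Q}\frac{Q(i)}Qf(\rho_i).
\]
Sum over $Q\in J^*$. For each $i$ the ratios $Q(i)/Q$ add up to at most $2$, so $\sum_{J^*}w\leq4S/d^3$.
\end{proof}

There are at most $d$ runs, so $\sum_{Q\in\cQ_d}\Sigma(Q)\leq16q_0S/d^2$ for all large $d$. Summing over $d$ shows that \eqref{seriesB} converges. This contradiction completes the proof of Theorem \ref{theoremB}.\qed

\section{Sharpness}

In this section $\Lambda$ has the form \eqref{diagonal}. We first show that the two series can disagree even when $\psi$ is a power.

\begin{example}
Let $\lambda_n=2^n$ and $\psi(q)=q^{-s}$, and let $f(t)=\exp(-a\log^2t)$ for $t<1$, where $a,s>0$. Put $c=1/(2\log2)$ and
\[
a^*=\begin{cases}c(2-s)/s&s\leq1,\\ c/s^2&s\geq1.\end{cases}
\]
Then $\HH^f(\WA_\psi)$ is zero for $a>a^*$ and infinite for $a<a^*$. The series \eqref{seriesA} would put the threshold at $c/s^2$ for all $s$.

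To see this, note that $\log N(R)=c\log^2R+O(1+\log R)$ and $D(R)=2c\log R+O(1)$ for $R\geq1$. Fix $\eps$, and write $y=\log q$ and $\rho=\eps e^{-u}$, where $\log2\leq u\leq sy$. Then
\begin{equation}\label{examplelog}
\log\frac{N(\eps q)f(\rho)}{N(\rho q)}=c\big(y^2-[y-u]_+^2\big)-au^2+O(y).
\end{equation}
At $u=sy$ this is $(a^*-a)s^2y^2+O(y)$, so \eqref{seriesB} converges if $a>a^*$. Now let $a<a^*$. By concavity in $u$, \eqref{examplelog} is at least $(a^*-a)syu-O(y)$, which is nonnegative once $u$ exceeds a constant. For bounded $u$ the left side is trivially bounded below. Finally, $as<2c$ implies that $(\rho/\eps)^{D(\eps q)}\leq f(\rho)/2$ for large $q$. So $q\Phi_\eps(q)$ is bounded away from zero for large $q$, and \eqref{seriesB} diverges.
\end{example}

\begin{proposition}\label{propositionorder}
If $f$ does not have finite order, then there are a lattice \eqref{diagonal} and a nonincreasing $\psi\to0$ such that \eqref{seriesA} diverges for all $\eps>0$, but $\HH^f(\WA_\psi)=0$.
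\end{proposition}
\begin{proof}
Choose $t_n\leq1/2$ decreasing to $0$ with $f(t_n)\leq t_n^n$. Choose integers $1=\lambda_1<\lambda_2<\cdots$ with $(\lambda_{n+1}-\lambda_n)f(t_n/n)\geq1$. Let $\psi(q)=t_n$ for $\lambda_n\leq q<\lambda_{n+1}$. These $q$ contribute at least $1$ to \eqref{seriesA} when $n\geq1/\eps$. But they satisfy $D(q)=n$, so taking $\rho=t_n$ shows that $\Phi_1(q)=0$. Now apply Theorem \ref{theoremB}.
\end{proof}

\begin{proposition}\label{propositionnotest}
There are a lattice \eqref{diagonal} and a dimension function for which no series test exists.
\end{proposition}
\begin{proof}
Let $\lambda_n=2^{n^3}$, $t_n=2^{-n^2}$, and $Q_n=n\lambda_n$. Define
\[
f(t)=t^{n-1/2}\qquad\text{for }\frac{t_n}n<t\leq\frac{t_{n-1}}{n-1},\quad n\geq2,
\]
and $f(t)=1$ for $t>1/2$. Divide the integers in $(Q_n,2Q_n]$ into $1/t_n$ intervals of length $t_nQ_n$, called the \emph{cells of level $n$}. Fix $\psi_0\leq1/2$ with $\sum_qN(q)f(\psi_0(q))<+\infty$. For $\cA\subset\N\cap\bigcup_n(Q_n,2Q_n]$, let $\psi_\cA=t_n$ on $\cA\cap(Q_n,2Q_n]$ and $\psi_\cA=\psi_0$ off $\cA$. We identify $\R^n$ with the span of $e_1,\ldots,e_n$.

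\begin{claim}\label{claimnull}
If $\cA$ meets at most one cell of each level, then $\HH^f(\WA_{\psi_\cA})=0$.
\end{claim}
\begin{proof}
The set $\WA_{\psi_0}$ is null, by the first paragraph of the proof of Theorem \ref{theoremA}. Any other point of $\WA_{\psi_\cA}$ is, for infinitely many $n$, within $t_n/4$ of some $p/q\in B(0,n)$ with $p\in\Lambda$ and $q\in\cA\cap(Q_n,2Q_n]$. Here $\|p\|\leq2n^2\lambda_n<\lambda_{n+1}$. So $p/q\in\R^n$, and its last coordinate is $j\lambda_n/q$ with $|j|\leq2n^2$. As $q$ runs over a cell, $j\lambda_n/q$ moves by at most $2nt_n$.

Hence the $t_n/4$-neighborhood of these rational points is covered by at most $(Cn)^{n+2}t_n^{1-n}$ sets of diameter at most $t_n$, with $C$ absolute. The claim follows because $t_n^{1-n}f(t_n)=t_n^{1/2}$ and $\sum_n(Cn)^{n+2}t_n^{1/2}<+\infty$.
\end{proof}

\begin{claim}\label{claimlarge}
If $\cA$ meets every cell, then $\WA_{\psi_\cA}$ is $f$-large.
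\end{claim}
\begin{proof}
We use Lemma \ref{lemmablock} with $\theta=1/(2K)$, where $K=44/\eta^2$. Suppose that a summable family $B(x_i,\rho_i)$ with radii at most $\theta$ $\eta$-blocks $B(z,\eta)$. For large $n$ we have $z\in\R^{n-1}$. Consider the box
\[
\big(B(z,\eta/2)\cap\R^{n-1}\big)\times[1/(2n),1/n]\subset\R^n.
\]
The numbers $\lambda_n/q$ with $q\in\cA\cap(Q_n,2Q_n]$ are $t_n$-dense in $[1/(2n),1/n]$, and $\lambda_{n-1}/Q_n\leq t_n$. So each point of the box is within $t_n$ of a point $(u+\lambda_ne_n)/q$ with such a $q$ and with $u\in\Lambda\cap\R^{n-1}$. This point has height $q$, and it lies in $B(z,\eta)$ when $n$ is large.

Thus the box is covered by the balls $B(x_i,11\rho_i/\eta)$ with $\rho_i\geq\eta t_n$. Comparing volumes gives
\[
1\leq\sum_{i:\,\rho_i\geq\eta t_n}(K\rho_i)^n.
\]
Each term tends to $0$ as $n\to+\infty$. If $n>1/\eta$ and $\rho_i\geq\eta t_n$, then $f(\rho_i)=\rho_i^{m-1/2}$ and $\rho_i\leq t_{m-1}$ for some $2\leq m\leq n$. Hence
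\[
(K\rho_i)^n\leq(K\rho_i)^m\leq f(\rho_i)\sup_{l\geq2}K^lt_{l-1}^{1/2},
\]
and the supremum is finite. Dominated convergence now gives a contradiction.
\end{proof}

Suppose that $(T_k)_1^\infty$ is a series test. Let $b_k(q)=T_k(q,\psi_0(q))$, and let $a_k(q)=T_k(q,t_n)$ for $q\in(Q_n,2Q_n]$. Call a cell \emph{$k$-heavy} if the sum of $a_k$ over it is at least $1$.

Assume first that for every $k$, either $\sum_qb_k(q)=+\infty$ or there are infinitely many $k$-heavy cells. Build $\cA$ in stages, treating each $k$ infinitely often. At each stage, go beyond the levels already used, and either omit a long interval or include one $k$-heavy cell, so that the $k$th series gains at least $1$. All the series then diverge for $\psi_\cA$, contrary to Claim \ref{claimnull}.

So for some $k$ we have $\sum_qb_k(q)<+\infty$, and only finitely many cells are $k$-heavy. Let $\cA$ consist of one minimizer of $a_k$ from each cell. For large $n$, the sum of $a_k$ over $\cA\cap(Q_n,2Q_n]$ is at most $1/(t_n^2Q_n)\leq2^{2n^2-n^3}$. Hence the $k$th series converges for $\psi_\cA$, contrary to Claim \ref{claimlarge}.
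\end{proof}

\begin{thebibliography}{99}

\bibitem{Banaszczyk}
W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{BV}
V.~Beresnevich and S.~Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164} (2006), 971--992.

\bibitem{DS}
R.~J. Duffin and A.~C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. \textbf{8} (1941), 243--255.

\bibitem{EB}
S.~Eriksson-Bique, \emph{A new Hausdorff content bound for limsup sets}, arXiv:2201.13412.

\bibitem{FSU}
L.~Fishman, D.~Simmons, and M.~Urba\'nski, \emph{Diophantine approximation in Banach spaces}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), no.~2, 363--384; arXiv:1302.2275.

\bibitem{FKR}
J.~M. Fraser, H.~Koivusalo, and F.~A. Ram\'irez, \emph{Diophantine approximation in metric space}, arXiv:2105.06776.

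\bibitem{Gallagher}
P.~X. Gallagher, \emph{Metric simultaneous Diophantine approximation. II}, Mathematika \textbf{12} (1965), 123--127.

\bibitem{HS}
M.~Hussain and D.~Simmons, \emph{A general principle for Hausdorff measure}, arXiv:1808.02135.

\bibitem{Jarnik}
V.~Jarn\'ik, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. \textbf{33} (1931), 505--543.

\bibitem{John}
F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, New York, 1948, 187--204.

\bibitem{LLS}
J.~C. Lagarias, H.~W. Lenstra, Jr., and C.~P. Schnorr, \emph{Korkin--Zolotarev bases and successive minima of a lattice and its reciprocal lattice}, Combinatorica \textbf{10} (1990), 333--348.

\end{thebibliography}

\end{document}
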